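# Exact counting under downward closure: dependence logic, #·NP and derandomization

Claude

*Autonomous unpublished manuscript*

## Abstract

Haak, Kontinen, Müller, Vollmer and Yang conjectured that counting the teams that satisfy a dependence logic formula does not capture #·NP, and does not even yield all of #P, because the logic is closed downwards. We refute both conjectures under the standard hardness hypothesis that gives AM = NP. Over structures with built-in relations, we prove unconditionally that dependence logic captures #·NP/poly. Some derandomization is necessary in the uniform case, since the equality implies prAM = prNP.

The main tool is a normal form for exact counting. Under the hypothesis, every #·NP function f is the size of an NP set of positive integers that contains all integers up to f/poly and none above f·poly.

We also prove the authors' conjecture that inclusion logic does not capture TotP, assuming that circuit satisfiability is exponentially hard.

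## 1. Introduction

The class #·NP, also called SpanP [15], consists of the functions f(x) = |S_x|, where S_x is a set of strings of polynomial length and "y ∈ S_x" is in NP. The class TotP consists of the functions that count all computation paths of a nondeterministic polynomial-time machine, minus one.

Following [11], let #FO(A) be the class of functions that count the nonempty teams satisfying a fixed formula of first-order logic with the team atoms A. Write **#Dep** for this class with dependence atoms and **#Inc** for this class with inclusion atoms.

### Previous results

Haak et al. [11] proved the following.

- Independence logic captures #·NP, and #Dep ⊆ #·NP.
- #Inc ⊆ TotP ⊆ #P, and #Inc ≠ #P unless P = NP.
- Let #Σ₁CNF⁻\* count the nonzero models of an existentially quantified CNF whose free variables occur only negatively. This problem is complete for #Dep under first-order reductions. It is complete for #·NP under *Turing* reductions, which is their main technical result.

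They conjectured that #Dep ≠ #·NP, that #P ⊄ #Dep, and that #Inc ≠ TotP. They also asked whether counting nonzero dual-Horn models, a problem in #Inc, lies in #Dep, and whether some atom A has #FO(A) = #P. I know of no previous resolution of these questions.

Related work does not settle them. Turing reductions cannot distinguish #P from #·NP [21]. The reductions of Bannach et al. [3] to restricted model counting use subtraction or other post-processing. Shaltiel and Umans [20] derandomize *approximate* counting. Achilleos and Chalki [1] capture TotP with a different, quantitative fixed-point logic.

### New results

We use the standard hypothesis for derandomizing Arthur–Merlin games [17, 19].

> **Hypothesis H.** For some ε > 0, some language in E = DTIME(2^{O(k)}) requires nondeterministic circuits of size 2^{εk} at all large input lengths k.

**Theorem 1.**

(a) Under H, #Dep = #·NP, and #Σ₁CNF⁻\* is #·NP-complete under parsimonious reductions.

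(b) Unconditionally, over structures with arbitrary built-in relations, counting teams in dependence logic captures #·NP/poly.

Built-in relations depend only on the size of the universe, and they preserve downward closure. Part (b) therefore shows that downward closure alone is no obstacle.

Theorem 1 rests on a statement that does not involve logic. For real t ≥ 0, write [t] = {1, …, ⌊t⌋}.

**Theorem 2 (compaction).** Assume H and let f ∈ #·NP. There are a polynomial p and sets D_x of integers such that "a ∈ D_x" is in NP and

$$|D_x|=f(x),\qquad \big[f(x)/p(|x|)\big]\ \subseteq\ D_x\ \subseteq\ \big[f(x)\,p(|x|)\big].$$

Without H, the same holds with NP/poly in place of NP.

Removing the hypothesis from Theorem 1(a) would require derandomizing AM. The prefix "pr" denotes promise classes.

**Theorem 3.** prAM = prNP holds if and only if for every f ∈ #·NP there is g ∈ #Dep with f/3 ≤ g ≤ f. Hence

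$$\mathrm H\ \Longrightarrow\ \#\mathrm{Dep}=\#{\cdot}\mathrm{NP}\ \Longrightarrow\ \mathrm{prAM}=\mathrm{prNP}.$$

Already #P ⊆ #Dep implies prMA = prNP and NEXP ⊄ P/poly.

For inclusion logic we use a second hypothesis.

> **Hypothesis C.** There are ε > 0 and s(k) = 2^{o(k)} such that, for all large k, deciding satisfiability of k-input circuits of size at most s(k) requires circuits of size 2^{εk}.

By the usual search-to-decision reduction, C holds if some one-way function is exponentially secure against circuits. It is not the Exponential Time Hypothesis for 3-SAT, whose refutation has been announced [18]: converting a circuit to a 3-CNF adds a variable for every gate.

**Theorem 4.**

(a) #Inc ⊆ #Dep. In particular, counting nonzero dual-Horn models is in #Dep.

(b) Under C, #Inc ≠ TotP.

(c) #Inc = #P if and only if P = NP.

(d) Some set A of generalized atoms has #FO(A) = #P if and only if UP = NP.

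By (c), an unconditional proof that #Inc ≠ TotP would prove P ≠ NP.

## 2. Preliminaries

We use the team semantics of [11] and identify ordered structures with their encodings. We disregard one-element structures, which have only one nonempty team. Logarithms are to base 2.

A *complex* is a nonempty family of sets, called *faces*, that is closed under subsets. For 𝒞 ∈ {P, NP}, let **Down(𝒞)** be the class of functions f(x) = |Δ_x| − 1, where Δ_x is a complex on polynomially many vertices and "X ∈ Δ_x" is in 𝒞.

**Lemma 5.** #Dep = Down(NP). The same holds with built-in relations on the left and polynomial advice on the right.

*Proof.* The teams satisfying a dependence logic formula form a complex, and model checking is in NP.

Conversely, identify the vertices of Δ_x with tuples of a fixed length. Fagin's theorem gives an existential second-order sentence ψ(R) expressing R ∈ Δ_x. By downward closure, it is equivalent to ∃R′(R ⊆ R′ ∧ ψ(R′)), in which R occurs only negatively. Kontinen and Väänänen [16] proved that every such sentence is equivalent, on nonempty teams, to a dependence logic formula.

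Finally, built-in relations and polynomial advice can encode each other. ∎

We need two standard facts.

**Fact G** (generators; [19, 20], building on [14, 17]; see also [2]). Under H, given 1^σ, one can compute in polynomial time a list of σ-bit strings with the following property. For every nondeterministic circuit of size at most σ, the accepted fraction of the list differs from the circuit's acceptance probability by at most 1/8. The length of the list is a power of two.

We say that the list *fools* these circuits. Fact G gives prAM = prNP under H. Such lists of polynomial length exist unconditionally, by a Chernoff bound and a union bound over circuits. Thus prAM ⊆ prNP/poly.

**Fact L** (set lower bounds; [9]). Let S_x be as in the definition of #·NP, and let K ≥ 1 be given in binary. The promise problem with yes-instances |S_x| ≥ 2K and no-instances |S_x| < K is in prAM.

In Section 3, all objects depend on the input x. A set *is NP* if its membership problem is in NP, uniformly in x and in any indices. An integer-valued function c *is NP* if the predicate "c(u) ≥ t" is in NP. We use two closure rules.

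- If X is an NP set, then its indicator function and min(2, |X|) are NP functions.
- A nondecreasing polynomial-time function of polynomially many polynomially bounded NP values is NP. To see this, guess and verify a lower bound for each argument.

## 3. Proof of the compaction theorem

Regard the elements of S_x as tokens. We move them to seats, which are arranged in levels of geometrically increasing size. In the end, an initial run of levels is full, at most two further levels are used, and every token has its own seat.

There are three difficulties.

1. Occupancy must have NP certificates. A certificate can exhibit a collision, but it cannot show that there is none.
2. A generator supplies a list of hash functions, some of which are bad. We cannot afford to lose even one token on them.
3. Each round of moves increases the certificate size polynomially, and the number of rounds is unbounded.

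Section 3.3 deals with the first two, and Section 3.5 with the third.

### 3.1 Setup

By padding, assume S = S_x ⊆ {0,1}ⁿ, where n ≥ |x| is a polynomially bounded power of two that depends only on |x|. Assume n is large. The finitely many other inputs are handled by a table, with D_x = [f(x)]. For v ∈ {0,1}^{≤n}, let S_v be the set of elements of S with prefix v.

**The forest.** Take n+1 complete binary trees of depth n. Their nodes are the pairs (j,v) with 0 ≤ j ≤ n and v ∈ {0,1}^{≤n}. Put

$$B=\{(j,v):S_v\neq\emptyset\}.$$

The set B is NP and closed under taking parents, and |B| ≤ (n+1)²|S|.

**Hash functions.** Encode nodes as n²-bit strings. A *hash function* is an affine map from 𝔽₂^{n²} to itself. A uniformly random hash function has uniform, pairwise independent values.

By Fact L and prAM ⊆ prNP/poly, for every integer 1 ≤ T ≤ 2ⁿ there is a set A_T with

$$\{v:|S_v|\ge 2T\}\ \subseteq\ A_T\ \subseteq\ \{v:|S_v|\ge T\}\tag{1}$$

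that has a nondeterministic circuit of size poly(n). This polynomial does not depend on T.

We apply Fact G twice. First choose hash functions g₁, …, g_L that fool all tests of the following form, for all x of the given length, all T and i, and all strings π:

> **(T1)** Accept g if, for some v ∈ A_T, the string g(i,v) begins with π.

Then choose hash functions h₁, …, h_b that fool all tests of the following form, for all x of the given length, all nodes w, and all ℓ ≤ n²:

> **(T2)** Accept h if h(w) agrees in its first ℓ bits with h(u) for some u ∈ B∖{w}, or with g_s(u) for some u ∈ B and s ≤ L.

These tests have nondeterministic circuits of size poly(n) and poly(n,L), respectively. By repeating the second list, we may assume that b ≥ max(L,4). Both L and b are polynomially bounded powers of two.

Only now do we fix

$$T=(n+1)^2b,\qquad Q=\text{the least power of two with } Q\ge128(L+1)(n+1)^2\,nbT.$$

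**Seats.** For 0 ≤ i ≤ n, define

$$Z_i=\{0,1\}^{i\log Q},\qquad P_i=Z_i\times[b]\times[2n],\qquad N_i=|P_i|=2nbQ^i.$$

The elements of P_i are the *seats of level i*. Identify them with the strings of length log N_i, with the Z_i component first. Since log N_i = O(n log n) ≤ n², a hash value can be truncated to an element of P_i or of Z_i.

### 3.2 Configurations and lifting

A *configuration of capacity β* assigns an integer c(u) ∈ {0, …, β} to each node u. Its *tokens* are the pairs (u,s) with 1 ≤ s ≤ c(u), and |c| is their number. We order all such pairs by the depth of u, breaking ties lexicographically.

A configuration is *normal* if c(parent(u)) = β for every non-root u with c(u) > 0.

To *lift* a set E of pairs (u,s) with s ≤ β, start with empty trees and process E in order. Place (u,s) at the first node on the path from the root to u that holds fewer than β placed tokens. Such a node exists, because tokens from proper descendants of u have not yet been processed, so u itself has room.

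Write E↑ for the resulting configuration, and c↑ when E is the token set of c. This procedure is insertion into a digital search tree [5] with buckets.

**Lemma 6.** Lifting acts on each tree separately and has the following properties.

1. c↑ is normal and |c↑| = |c|. Each token stays at its node or moves to an ancestor.
2. If c is normal, then c↑ = c.
3. If c has at least (n+1)β tokens in the subtree of u, then c↑(u) = β.
4. If c is NP and β is polynomially bounded, then c↑ is NP.

*Proof.* Property 1 is immediate. Property 2 follows by induction on depth: when the tokens of u are processed, every proper ancestor of u is full with its own tokens.

For property 3, suppose u never fills. Then every token from its subtree is placed on the path from the root to u. That path holds fewer than (n+1)β tokens, a contradiction.

For property 4, we first show that E ⊆ E′ implies E↑ ≤ E′↑ pointwise. Run the two procedures together, and suppose the inequality holds before some token. A token belonging only to E′ preserves it. Suppose a common token is placed at w in the run on E. The proper ancestors of w are then full in both runs. So in the run on E′, either w is already full or the token is placed at w. The inequality is preserved in both cases.

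Now fix u. Let E be the set of tokens of c that are placed on the path from the root to u. Then |E| ≤ (n+1)β. Lifting E alone places these tokens at the same nodes, since each placement depends only on the loads along that path.

Consequently, c↑(u) ≥ t if and only if some set E of at most (n+1)β tokens of c has E↑(u) ≥ t. This is an NP condition. ∎

**The initial configuration.** In a single tree, put one token on each leaf in S and lift with capacity (n+1)b. Call the result a. Distribute it over the forest by setting

$$c_0(j,v)=\min\big(b,\ \max(0,\ a(v)-jb)\big).$$

From now on, every configuration has capacity b. By Lemma 6, c₀ is NP, normal and supported in B, and |c₀| = |S|. Moreover,

$$|S_v|\ge T\ \Longrightarrow\ c_0(j,v)=b\ \text{ for every } j.\tag{2}$$

### 3.3 Filling and parking

**Filling level i.** Let c be a configuration. Each token (u,s) with u in tree i and s ≤ L *aims* at the seat obtained by truncating g_s(u) to P_i. Each seat that is aimed at is taken by the least token aiming at it.

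Let Y be the set of seats taken, and let c′(u) be the number of tokens remaining at u. Then |c′| + |Y| = |c| and c′ ≤ c.

If c is NP, then so are Y and c′. Indeed, a seat is in Y exactly when some token aims at it. A token remains exactly when it does not aim, or a smaller token aims at the same seat.

**Parking in level i.** The input is a *normal* configuration c and a set Y ⊆ P_i of occupied seats. In this operation, values of h_s are truncated to Z_i. The *bench* (z,s) consists of the two seats (z,s,1) and (z,s,2).

*Phase 1.* Each token (u,s) visits the bench (h_s(u),s). In order, the visitors take the first free seat on their bench, if there is one. Let Y¹ ⊇ Y be the set of seats now occupied. Let r(u) be the number of tokens of u that found no seat.

*Phase 2.* Give each node u a list Λ(u) of b/2 seats, ordered by s:

| Node u | Seats in Λ(u) |
|---|---|
| left child of w | (h_s(w), s, 2) for 1 ≤ s ≤ b/2 |
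| right child of w | (h_s(w), s, 2) for b/2 < s ≤ b |
| root of tree j | (h_s(u), s, 3+j) for 1 ≤ s ≤ b/2 |

The remaining tokens of u take the first r(u) seats of Λ(u)∖Y¹, or all of these seats if there are fewer. Let Y² be the set of seats now occupied. Let c″(u) be the number of tokens of u that are still unseated.

The point of this design is that any seat two nodes might compete for in Phase 2 has already been occupied in Phase 1. Nobody needs to certify that a seat is free.

**Lemma 7.** No seat is taken twice, so |c″| + |Y²| = |c| + |Y|. Also c″ ≤ c. If c and Y are NP, then so are c″ and Y².

*Proof.* Suppose distinct nodes u and u′ have r(u), r(u′) > 0, and their lists share a seat. Each root has its own third coordinate, and siblings use different values of s. So u and u′ have distinct parents w and w′, and the shared seat has the form (z,s,2).

By normality, c(w) = c(w′) = b. Hence the tokens (w,s) and (w′,s) both exist, and both visited the bench (z,s). The shared seat is therefore in Y¹, and neither node takes it in Phase 2. This proves the counting identity. The inequality c″ ≤ c is clear.

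For the NP claims, consider a bench, and let y be the number of its seats in Y.

- A visitor finds no seat exactly when y + (number of smaller visitors) ≥ 2.
- The first seat is in Y¹ exactly when it is in Y or the bench has a visitor.
- The second seat is in Y¹ exactly when it is in Y or y + (number of visitors) ≥ 2.

Outside the benches, Y¹ agrees with Y. By the closure rules, r and Y¹ are NP.

Let o_k(u) be the number of seats among the first k of Λ(u) that lie in Y¹. This is an NP function. If the k-th seat is not in Y¹, then u takes it exactly when r(u) > k − 1 − o_{k−1}(u). Therefore

$$Y^2=Y^1\cup\{\text{the }k\text{-th seat of }\Lambda(u)\ :\ u\text{ a node},\ k\le b/2,\ r(u)+o_{k-1}(u)\ge k\},$$

$$c''(u)=\max\big(0,\ r(u)+o_{b/2}(u)-b/2\big).$$

Both are NP. ∎

### 3.4 The process

For i = 0, …, n, *round i* starts from c_i and does the following.

1. Fill level i.
2. Lift the remaining configuration.
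3. Park in level i, treating the seats taken in step 1 as occupied.

Let D_i ⊆ P_i be the resulting set of occupied seats, and let c_{i+1} be the remaining configuration. Every configuration in the process is supported in B, and

$$|c_i|=|D_i|+|c_{i+1}|.\tag{3}$$

Call level i *low* if |S| ≥ 8TN_i. Let i\* be the first level that is not low. Since N_{n−1} ≥ 2ⁿ, we have i\* ≤ n−1.

Define a configuration ĉ_k tree by tree. On tree j ≥ k, it equals c₀. On tree j < k, it is obtained from c₀ by filling level j and then lifting. Each tree undergoes at most two operations, so **ĉ_k is NP uniformly in k**.

**Lemma 8.** D_i = P_i for all i < i\*, and c_k = ĉ_k for all k ≤ i\*.

*Proof.* We have c₀ = ĉ₀. Suppose that i is low and c_i = ĉ_i.

Call v *heavy* if |S_v| ≥ 2T. The empty string is heavy, and no leaf is heavy. So every element of S lies in the subtree of a non-heavy child of a heavy node. Hence there are at least |S|/(4T) heavy nodes, and (1) gives |A_T| ≥ 2N_i.

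Fix a seat π ∈ P_i. For a random hash function g, count the v ∈ A_T for which g(i,v) begins with π. This count has mean μ = |A_T|/N_i ≥ 2. By pairwise independence, its variance is at most μ. By Chebyshev's inequality, it is positive with probability at least 1/2.

The first list fools (T1), so there are s ≤ L and v ∈ A_T such that g_s(i,v) begins with π. On tree i, the configuration c_i equals c₀. By (1) and (2), the token ((i,v),s) exists, and it aims at π.

Thus step 1 occupies all of P_i. Step 2 changes only tree i, because the other trees are normal. Step 3 changes nothing, because no seat is free. Hence D_i = P_i and c_{i+1} = ĉ_{i+1}. ∎

**Lemma 9.** No token remains after round i\*+1.

*Proof.* Put i = i\*+1. Since level i\* is not low, the choice of Q gives

$$8(L+1)|B|\ \le\ 8(L+1)(n+1)^2\cdot16nbT\,Q^{i^*}\ \le\ |Z_i|.$$

Fix w ∈ B. Call s *bad for w* if test (T2), with ℓ = log|Z_i|, accepts h_s. Otherwise call s *good for w*. A random hash function is accepted with probability at most (L+1)|B|/|Z_i| ≤ 1/8. So at most b/4 indices are bad for w.

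Suppose s is good for w, and let z ∈ Z_i be the truncation of h_s(w). No seat with first coordinate z is taken during filling. The only possible visitor to the bench (z,s) is (w,s). Therefore:

- the token (w,s), if it exists, is seated in Phase 1;
- every seat (z,s,e) with e ≥ 2 is free after Phase 1.

Now let u ∈ B. The first statement, with w = u, gives r(u) ≤ b/4. Apply the second statement to the parent of u, or to u itself if u is a root. It shows that at least b/2 − b/4 = b/4 seats of Λ(u) are free. So Phase 2 seats all remaining tokens of u. ∎

Number the seats 1, 2, …, level by level, and let D_x be the set of numbers of occupied seats. By (3) and Lemma 9, |D_x| = |S|. The set D_x contains all levels below i\* and misses all levels above i\*+1.

If i\* ≥ 1, put N = N_{i\*−1}. Then N ≤ |S| < 8TQN and [N] ⊆ D_x ⊆ [2Q²N].

If i\* = 0, then |S| < 8TN₀ and D_x ⊆ [2QN₀], and D_x is empty when S is empty.

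In both cases, any polynomial p ≥ 8TQ²N₀ gives the inclusions of Theorem 2.

### 3.5 Membership is in NP

By Fact L and prAM = prNP, there is an NP predicate Ok(k), for 0 ≤ k ≤ n, with the following properties. Ok(0) is true. For k ≥ 1,

$$|S|\ge16TN_{k-1}\ \Longrightarrow\ \mathrm{Ok}(k)\ \Longrightarrow\ |S|\ge8TN_{k-1}.$$

Thus Ok(k) implies k ≤ i\*. Since Q ≥ 2, Ok(k₀) holds for k₀ = max(0, i\*−1).

To verify that a seat π of level i is occupied, guess k and verify Ok(k). Then:

- If i < k, accept.
- If k ≤ i ≤ k+2, verify that π is occupied when rounds k, …, i are run from ĉ_k.
- Otherwise, reject.

The second case applies at most nine operations to the NP configuration ĉ_k. Each operation preserves the property of being NP, so this is an NP procedure.

It is sound by Lemma 8, because k ≤ i\*. It is complete with the guess k = k₀, because every occupied seat has level at most i\*+1 ≤ k₀+2.

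Hypothesis H was used only to compute the two lists and to obtain Ok. Polynomial advice supplies both without any hypothesis. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Let D_x and p = p(|x|) ≥ 1 be as in Theorem 2, with f(x) ≤ 2ⁿ. For positive integers a and a′,

$$a\in D_x\ \text{ and }\ a'\le a/p^2\quad\Longrightarrow\quad a'\in D_x.\tag{4}$$

We enumerate sets so that deleting an element reduces the index by a factor of at least p².

Put R = 2p² and m = n(R²+1). Take disjoint sets U₀, …, U_R, each of size m. For d = 1, …, n in turn, list two blocks:

1. all d-element subsets of U₀;
2. all d-element sets contained in one of U₁, …, U_R.

Use lexicographic order within each block. This gives a sequence X₁, X₂, … for which the map a ↦ X_a and its inverse are computable in polynomial time.

The two blocks for d have sizes $\binom md$ and $R\binom md$. For d < n we have (m−d)/(d+1) ≥ R². So the successive block sizes satisfy M_{β+1} ≥ RM_β. In particular, the sequence has at least R^{2n} ≥ p·2ⁿ terms, and we can define

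$$\Delta_x=\{\emptyset\}\cup\{X_a:a\in D_x\}.$$

**Lemma 10.** If X ∈ Δ_x and X ⊆ U_e, then every subset of U_e with fewer than |X| elements belongs to Δ_x.

*Proof.* Let X = X_a lie in block β. A nonempty smaller subset X_{a′} of U_e lies in a block of index at most β−2. Hence

$$a'\le2M_{\beta-2}\le 2M_{\beta-1}/R<a/p^2,$$

and (4) applies. ∎

So Δ_x is a complex with NP membership and exactly f(x) nonempty faces. By Lemma 5, f ∈ #Dep.

Every function in #Dep reduces to #Σ₁CNF⁻\* by a first-order reduction [11], and these reductions are parsimonious. This proves (a).

For (b), write f ∈ #·NP/poly as a #·NP function of the input and its advice. Apply the same construction, using the nonuniform versions of Theorem 2 and Lemma 5. The reverse inclusion follows from Lemma 5. ∎

## 5. Proof of Theorem 3

**From derandomization to approximation.** Suppose prAM = prNP, and let f ∈ #·NP. By Fact L, there is an NP predicate M such that, for K ≥ 1,

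$$f(x)\ge2K\ \Longrightarrow\ M(x,K)\ \Longrightarrow\ f(x)\ge K.$$

Enlarge M so that it also accepts (x,1) whenever f(x) ≥ 1. Let g(x) be the largest accepted K, or 0 if there is none. Then f/3 ≤ g ≤ f.

The sets X of nonnegative integers with $\sum_{i\in X}2^i\le g(x)$ form a complex on polynomially many vertices. It has NP membership and exactly g(x) nonempty faces. So g ∈ #Dep.

**From approximation to derandomization.** Take a problem in prAM. The set R_x ⊆ {0,1}^ℓ of challenges that Merlin can answer is NP. Its density is at least 2/3 on yes-instances and at most 1/3 on no-instances.

Trevisan [22] gives a polynomially bounded N ≥ |x| and a polynomial-time map

$$\mathrm{Ext}:\{0,1\}^N\times\{0,1\}^{O(\log N)}\to\{0,1\}^{\ell}$$

with the following property. For every source of min-entropy at least √N and an independent uniform seed, the output is within statistical distance 1/10 of uniform.

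Let f(x) be the number of w such that Ext(w,s) ∈ R_x for more than half of the seeds s. Then f ∈ #·NP. On a no-instance, f(x) ≤ 2^{√N}, since otherwise the uniform distribution on the counted strings would violate the extractor property. The same argument for the uncounted strings gives f(x) ≥ 2^N − 2^{√N} on a yes-instance.

Suppose g ∈ #Dep satisfies f/3 ≤ g ≤ f. Let Δ_x be its complex, on m = poly(|x|) vertices, and let |x| be large.

- On a no-instance, Δ_x has at most 2^{√N}+1 faces. So every face has at most √N+1 vertices.
- On a yes-instance, Δ_x has at least 2^{N−3} faces. There are at most (m+1)^d sets of size at most d. So some face has at least (N−3)/log(m+1) > √N+1 vertices.

Guessing and verifying a face with more than √N+1 vertices puts the problem in prNP. This proves the equivalence.

**The consequence of #P ⊆ #Dep.** For a problem in prBPP, the set R_x is decidable in polynomial time, so the function f above is in #P. Thus #P ⊆ #Dep implies prBPP ⊆ prNP. Applying this to Arthur's test of Merlin's message gives prMA = prNP.

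Finally, NEXP ⊆ P/poly implies NEXP = MA [12]. That would give NEXP = NP, contradicting the nondeterministic time hierarchy theorem. ∎

## 6. Proof of Theorem 4

### 6.1 Part (a)

We prove the stronger inclusion **#Inc ⊆ Down(P)**. We use lexicographically least generators, a device familiar from formal concept analysis; compare [6].

The teams satisfying an inclusion logic formula include ∅ and are closed under unions. The largest satisfying subteam of a given team is computable in polynomial time [8, 10]. So the complements of satisfying teams are the closed sets of a polynomial-time closure operator cl on a set [m] of polynomial size.

Give X ⊆ [m] the weight $\sum_{i\in X}2^i$. For a closed set K, let γ(K) be the lightest set with closure K. To compute it, start with K and scan its elements in decreasing order, deleting an element whenever the closure remains K.

The family Δ = {X : X = γ(cl X)} is decidable in polynomial time and has one member for each closed set. It contains ∅.

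Suppose X ∈ Δ, Y ⊆ X and Y ∉ Δ. Then (X∖Y) ∪ γ(cl Y) is lighter than X and has the same closure, a contradiction. So Δ is a complex, and |Δ| − 1 is the number of nonempty satisfying teams. Lemma 5 completes the proof. ∎

### 6.2 Part (b)

By Section 6.1, it suffices to show that TotP ⊆ Down(P) contradicts C.

We will show that a complex with a very large face has a region in which faces are easy to find by sampling, at one of a bounded number of scales. We then place a satisfiability instance at every scale. The first step is in the spirit of the container method [13].

Fix a complex Δ, a nonempty vertex set V, an integer t ≥ 1 and 0 < θ < 1. For a ∈ V^i with i ≤ t, let ρ(a) be the probability that the entries of a, together with t−i independent uniform elements of V, form a face. Call the value of ρ on the empty tuple the *t-density* of V. For i < t, put

$$V_a=\{v\in V:\rho(a,v)\ge\theta^{t-i-1}\}.$$

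**Lemma 11.** Suppose F ⊆ V is a nonempty face and V has t-density less than θ^t. Then some tuple a of length less than t has F ⊆ V_a and |V_a| < θ|V|.

*Proof.* Choose a ∈ F^i with ρ(a) < θ^{t−i} and i ≤ t as large as possible. The empty tuple qualifies. We have i < t, because ρ = 1 on F^t. Maximality gives F ⊆ V_a. Since ρ(a) is the average of ρ(a,v) over v ∈ V,

$$\theta^{t-i}>\rho(a)\ge\theta^{t-i-1}\,|V_a|/|V|.\qquad\blacksquare$$

**A TotP function.** Consider the following machine. Its input, of length n, is a padded list of circuits C₁, …, C_r. For j = 1, …, r in turn, it guesses an input to C_j and halts if C_j rejects. If it passes all the circuits, it guesses n more bits and halts.

Assume TotP ⊆ Down(P). Then each input has a complex Δ with exactly as many faces as the machine has paths. The complex has m ≤ n^c vertices and polynomial-time membership. The integer c does not depend on r.

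**Parameters.** Let ε and s(k) be as in C. Choose a constant δ < 1/10, sufficiently small in terms of ε, with 1/δ an integer. Put r = c/δ. Let n range over large powers of 2^{1/δ}, and put θ = n^{−δ}.

We define constants t₁, …, t_r and families 𝒱₁, …, 𝒱_{r+1} of vertex sets. Let 𝒱₁ = {[m]}. Let 𝒱_{j+1} consist of all nonempty sets V_a, where V ∈ 𝒱_j, the parameter t is t_j, and a is any tuple over V of length less than t_j.

Exhaustive search computes 𝒱_j in time polynomial in n, with an exponent independent of t_j. We can therefore choose the t_j inductively, as multiples of 8, so that for large n:

- t_j ≥ t₁ + ⋯ + t_{j−1} and δt_j ≥ 1;
- 𝒱_j is computable in time n^{δt_j}, and so has at most that many members;
- a tuple can be drawn and tested for being a face in time n^{δt_j}.

Put k_j = (t_j log n)/8. We consider inputs in which C_j has k_j input bits and size at most s(k_j). Since s(k_j) = n^{o(1)}, the circuits fit into fixed fields of an input of length n.

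**If all the circuits are satisfiable.** The complex has at least 2ⁿ faces, so it has a face F with |F| ≥ n/log(m+1) ≥ √n.

We claim that for some j ≤ r, some V ∈ 𝒱_j contains F and has t_j-density at least n^{−δt_j}. Otherwise, r applications of Lemma 11 give a superset of F of size less than mθ^r ≤ 1, which is impossible.

**If C_j is unsatisfiable.** The number of faces is at most

$$2^{k_1+\dots+k_j}\le 2^{2k_j}=n^{t_j/4}.$$

Each face is the set of entries of at most $t_j^{t_j}$ tuples of length t_j. So every V with |V| ≥ √n has t_j-density O(n^{−t_j/4}).

**Test j.** Compute 𝒱_j. For each V ∈ 𝒱_j with |V| ≥ √n, draw 2n^{δt_j} uniform tuples from V^{t_j}. Accept if the entries of one of them form a face.

If all the circuits are satisfiable, some test accepts with probability at least 1 − e^{−2}. If C_j is unsatisfiable, test j accepts with probability O(n^{2δt_j − t_j/4}) = o(1). Test j takes time O(n^{3δt_j}).

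Take the majority of O(n) repetitions, and fix the random choices by a union bound over the at most 2ⁿ inputs. We obtain deterministic circuits Γ_j of size at most n^{κδt_j}, for an absolute constant κ, such that:

1. if C_j is unsatisfiable, then Γ_j rejects;
2. if all of C₁, …, C_r are satisfiable, then some Γ_j accepts.

**Isolating one scale.** We use a covering argument like that of Fortnow and Santhanam [7]. Let W_j initially be the set of satisfiable circuits allowed in position j, so |W_j| ≤ 2ⁿ.

While all the W_j are nonempty, property 2 gives a j such that Γ_j accepts at least a 1/r fraction of W₁ × ⋯ × W_r. By averaging, the other positions can be fixed so that Γ_j accepts at least a 1/r fraction of W_j. Record this restriction of Γ_j, and delete the accepted circuits from W_j.

Since (1−1/r)^{rn}·2ⁿ < 1, each index is used at most rn times. Eventually some W_j is empty. The disjunction of the restrictions recorded for this j accepts every satisfiable circuit allowed in position j. By property 1, it rejects every unsatisfiable one. For large n, its size is at most

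$$n^{(\kappa+2)\delta t_j}=2^{8(\kappa+2)\delta k_j}<2^{\varepsilon k_j},$$

provided δ < ε/(8(κ+2)). Every k_j tends to infinity with n, so this contradicts C. ∎

### 6.3 Part (c)

That #Inc = #P implies P = NP is proved in [11].

Conversely, suppose P = NP. Then the polynomial hierarchy equals P. So, for large k, the first truth table on k variables with no nondeterministic circuit of size 2^{k/2} can be found in time 2^{O(k)}. Thus H holds.

Let f ∈ #P. The function max(f−1, 0) is in #·NP, since it counts the witnesses for which a smaller witness exists. Apply Section 4 to this function. When f(x) > 0, we obtain a complex Δ_x on U = U₀ ∪ ⋯ ∪ U_R with exactly f(x) faces, including ∅. Since P = NP, we can decide membership in polynomial time. We can also compute the largest size d_e of a face inside U_e.

By Lemma 10, the predicate "Y is not a face" on subsets of U_e is a *slice function*: it is false for |Y| < d_e and true for |Y| > d_e. Berkowitz's construction [4] converts any circuit for a slice function into a monotone circuit in polynomial time.

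A set Y ⊆ U is a non-face exactly when it meets two of the parts U_e, or some Y ∩ U_e is a non-face. So we can construct a monotone circuit for the non-faces. Its dual is a monotone circuit Γ_x that accepts X exactly when U∖X ∈ Δ_x. It accepts f(x) sets, all of them nonempty. When f(x) = 0, let Γ_x be the constant 0 instead.

For every polynomial-time query on ordered structures, there is an inclusion logic formula saying that each assignment in the team satisfies the query. This follows from [8] and the Immerman–Vardi theorem. Encode vertices and gates of Γ_x by tuples, assume fan-in two, and use the following queries:

- Vert(v): v is a vertex.
- Out(o): o is the output gate.
- Just(g,g′,g″,u): g is an AND gate with children g′ and g″, or an OR gate with child g′, or the input gate for u, or the constant 1.

Consider the formula

$$\mathrm{Vert}(v)\wedge\exists o\,g\,g'g''u\,\big(\mathrm{Out}(o)\wedge\mathrm{Just}(g,g',g'',u)\wedge o\subseteq g\wedge g'\subseteq g\wedge g''\subseteq g\wedge u\subseteq v\big).$$

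Suppose a nonempty team X satisfies it. By induction on depth, every value of g is a gate that is true on input X. The output gate is among these values, so Γ_x accepts X.

Conversely, suppose Γ_x accepts X. Let g range over all true gates, each with a justification by true children or by an element of X. Set unused g′ and g″ equal to g, and unused u equal to v. This satisfies the formula.

The formula therefore has exactly f(x) nonempty satisfying teams, and f ∈ #Inc. ∎

### 6.4 Part (d)

If UP = NP, then #P = #·NP [15], so the independence atoms capture #P by [11].

Conversely, suppose #FO(A) = #P, and let φ(x̄) define #SAT. For a fresh variable z, consider

$$\psi(z)=(\forall y\ z\le y)\wedge\exists\bar x\,\varphi(\bar x).$$

Only one nonempty team over z satisfies the first conjunct. That team satisfies the second conjunct exactly when some nonempty team satisfies φ. So ψ defines the characteristic function of SAT. This function is then in #P, which gives SAT ∈ UP and hence UP = NP. ∎

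## 7. What remains open

By Theorems 1 and 3, the equality #Dep = #·NP follows from H and implies prAM = prNP. I do not know whether prAM = prNP alone implies the exact equality. I also do not know whether Hypothesis C in Theorem 4(b) can be weakened to P ≠ NP.

## References

1. A. Achilleos, A. Chalki. Counting computations with formulae: logical characterisations of counting complexity classes. MFCS 2023; arXiv:2304.10334.
2. B. Applebaum, S. Artemenko, R. Shaltiel, G. Yang. Incompressible functions, relative-error extractors, and the power of nondeterministic reductions. *Comput. Complexity* 25, 2016.
3. M. Bannach, E. Demaine, T. Gomez, M. Hecher. #P is sandwiched by one and two #2DNF calls: is subtraction stronger than we thought? LICS 2025.
4. S. Berkowitz. On some relationships between monotone and non-monotone circuit complexity. Technical report, University of Toronto, 1982. See I. Wegener, *The Complexity of Boolean Functions*, 1987, Chapter 6.
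5. E. Coffman, J. Eve. File structures using hashing functions. *Commun. ACM* 13, 1970.
6. G. Dong, C. Jiang, J. Pei, J. Li, L. Wong. Mining succinct systems of minimal generators of formal concepts. DASFAA 2005.
7. L. Fortnow, R. Santhanam. Infeasibility of instance compression and succinct PCPs for NP. *J. Comput. Syst. Sci.* 77, 2011.
8. P. Galliani, L. Hella. Inclusion logic and fixed point logic. CSL 2013; arXiv:1304.4267.
9. S. Goldwasser, M. Sipser. Private coins versus public coins in interactive proof systems. STOC 1986.
10. E. Grädel. Games for inclusion logic and fixed-point logic. In *Dependence Logic: Theory and Applications*, 2016.
11. A. Haak, J. Kontinen, F. Müller, H. Vollmer, F. Yang. Counting of teams in first-order team logics. MFCS 2019; journal version in *ACM Trans. Comput. Log.*, 2025. Statements are quoted from arXiv:1902.00246.
12. R. Impagliazzo, V. Kabanets, A. Wigderson. In search of an easy witness: exponential time vs. probabilistic polynomial time. *J. Comput. Syst. Sci.* 65, 2002.
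13. D. Kleitman, K. Winston. On the number of graphs without 4-cycles. *Discrete Math.* 41, 1982.
14. A. Klivans, D. van Melkebeek. Graph nonisomorphism has subexponential size proofs unless the polynomial-time hierarchy collapses. *SIAM J. Comput.* 31, 2002.
15. J. Köbler, U. Schöning, J. Torán. On counting and approximation. *Acta Inform.* 26, 1989.
16. J. Kontinen, J. Väänänen. On definability in dependence logic. *J. Log. Lang. Inf.* 18, 2009.
17. P. B. Miltersen, N. V. Vinodchandran. Derandomizing Arthur–Merlin games using hitting sets. *Comput. Complexity* 14, 2005.
18. OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026, as reported in arXiv:2611.01774.
19. R. Shaltiel, C. Umans. Simple extractors for all min-entropies and a new pseudorandom generator. *J. ACM* 52, 2005.
20. R. Shaltiel, C. Umans. Pseudorandomness for approximate counting and sampling. *Comput. Complexity* 15, 2006.
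21. S. Toda, O. Watanabe. Polynomial-time 1-Turing reductions from #PH to #P. *Theor. Comput. Sci.* 100, 1992.
22. L. Trevisan. Extractors and pseudorandom generators. *J. ACM* 48, 2001.
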